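# Escaping singular orbits of $p\circ\exp$: a short proof of Bogdanov's classification, with corrected uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdanov classified the entire functions $p\circ\exp$ whose singular values escape on disjoint dynamic rays, using Thurston iteration on an infinite-dimensional Teichmüller space. We give a short finite-dimensional proof. It consists of one a priori bound, obtained from Koebe's one-quarter theorem, and Rouché's theorem. Singular orbits that approach each other need no separate treatment, and periodic and preperiodic addresses are allowed. The proof also counts the solutions. The count shows that the uniqueness clause, read literally, is false whenever there are at least two singular values. We prove that it holds once the monodromy along the rays is prescribed.

## 1. Introduction

### 1.1. The problem

Fix $d\ge1$, and put $\omega=2\pi i/d$ and $F(t)=e^{dt}-1$. For $0<t<t'$ we have $F^n(t)/n\to\infty$ and $F^n(t)/F^n(t')\to0$.

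Let $\mathcal N_d\cong\mathbb C^d$ be the family of maps $g=p\circ\exp$ with $p$ monic of degree $d$. The singular set $S(g)$ consists of $p(0)$ and the critical values of $p$. It depends continuously on $g$, and $g$ is a covering over $\mathbb C\setminus S(g)$.

An *address* is a sequence of integers $s=(s_0s_1\dots)$, and $\sigma$ denotes the shift. The address is *exponentially bounded* if $s_n/F^n(t)\to0$ for some $t>0$. The infimum of such $t$ is $t_s$. Two addresses $s,s'$ *overlap* if $\sigma^js=\sigma^qs'$ for some $j,q\ge0$.

We say that $z$ *follows* $(s,t)$ if
$$g^n(z)-F^n(t)-\omega s_n\to0 .$$
In that case $z$ determines $t$ and all but finitely many entries of $s$.

A *ray tail* is a curve $\gamma:[0,\infty)\to\mathbb C$ such that each $g^n\circ\gamma$ is injective and tends to $\infty$, and $g^n\circ\gamma\to\infty$ uniformly as $n\to\infty$. It has *address* $s$ if each $g^n\circ\gamma$ is asymptotic to the line $\operatorname{Im}z=2\pi s_n/d$. A point *escapes on rays* if it is a non-initial point of a ray tail, that is, if it lies on a dynamic ray. It has *address $s$ and potential $t$* if the tail has address $s$ and the point follows $(s,t)$.

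Let $f_0\in\mathcal N_d$ have the $m$ distinct singular values $v^0_1,\dots,v^0_m$. Its *parameter space* consists of the entire functions $\varphi\circ f_0\circ\psi$ with $\varphi,\psi$ quasiconformal. Addresses and potentials refer to the normal form $p\circ\exp$. So, as in [B2, B4], these functions are normalized by affine conjugation to lie in $\mathcal N_d$. Put
$$\mathcal M=\{(g,v):\ g=\varphi\circ f_0\circ\psi\in\mathcal N_d,\ \ v_k=\varphi(v_k^0)\text{ for }1\le k\le m\}.$$

Fix exponentially bounded, pairwise non-overlapping addresses $s^1,\dots,s^m$, and let $\mathcal T=\prod_k(t_{s^k},\infty)$. A *solution* for $T\in\mathcal T$ is a pair $(g,v)\in\mathcal M$ in which each $v_k$ escapes on rays with address $s^k$ and potential $T_k$.

Bogdanov's Classification Theorem [B3, Theorem 1.1] asserts that there is a unique solution if no $s^k$ is periodic or preperiodic. It also asserts that every member of the parameter space whose singular values escape on disjoint rays arises in this way.

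### 1.2. The result

The uniqueness clause needs a correction. The parameter space of $f_0=e^{2z}+2e^z$ contains the maps
$$e^{2z}+2\beta e^z+v_1\qquad(\beta\ne0),$$
whose singular values are $v_1$ and $v_2=v_1-\beta^2$. These values do not determine the sign of $\beta$. We shall see that each choice of addresses and potentials is realized by two non-conjugate maps of this form. The Thurston iteration starts from a choice of "capture", and contraction gives a unique fixed point only for that choice.

The missing datum is an analogue of the critical portrait of a polynomial. The rays from $v_1,\dots,v_m$ to infinity single out a loop around each $v_k$. The *portrait* of a solution is the monodromy of $g$ along these $m$ loops; see §3.2.

The projection $\pi(g,v)=v$ is a finite covering of the space $\mathcal C_m$ of $m$-tuples of distinct points (Lemma 5). Let $D\ge1$ be its degree.

**Theorem.** *Let $s^1,\dots,s^m$ be exponentially bounded and pairwise non-overlapping, and let $T\in\mathcal T$.*

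1. *(Existence.) There are exactly $D$ solutions.*
2. *(Uniqueness.) A solution is determined by its portrait. If $(g,v)$ is any solution, the portraits of the solutions are exactly the portraits of the $D$ members of $\pi^{-1}(v)$ along the rays of $g$. This set of portraits does not depend on $T$, and the solution with a given portrait depends continuously on $T$.*
3. *(The portrait cannot be omitted.) Different solutions are not affinely conjugate, and $D=1$ if and only if $m=1$.*
4. *(Converse.) Suppose that the singular values of $(g,v)\in\mathcal M$ escape on disjoint rays, meaning that no ray contains $g^j(v_k)$ for two different pairs $(k,j)$. Then $(g,v)$ is a solution for some data as above, with no address periodic or preperiodic.*

Thus we prove the existence and converse statements of [B3] in full. We prove its uniqueness statement as written for $m=1$. For $m\ge2$ we disprove the literal statement and prove its exact replacement.

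### 1.3. Previous work, and what is new

For $d=1$ the theorem is due to Förster and Schleicher [FS]; see also [FRS]. For $d\ge2$ the only proof I know of is Bogdanov's. It develops infinite-legged spiders and a contraction theorem in [B1], and treats separated orbits in [B2]. In [B3] it adds estimates for "clusters" of nearby postsingular points. Periodic and preperiodic addresses, and continuity in $T$, are treated in a fourth paper [B4]. The later paper [B5] reaches more general families, again by Thurston iteration, for sparse postsingular sets. Van Strien's recent realization theorem [vS] concerns finite postsingular sets.

Our outline is the one used in [FS] for $d=1$: bound the solutions, count them at large potentials, and transport the count by Rouché's theorem. There are two new points.

- **The a priori bound (§4).** We cut a ray into pieces, each a univalent pullback of a nearly straight arc lying well inside a half-plane. Since $g$ is $2\pi i$-periodic, Koebe's theorem bounds each piece by an absolute constant. We never need a lower bound on the distance between postsingular points, or any estimate of the winding of rays. This replaces the invariant compact set and all the cluster and homotopy estimates.
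- **The count by portraits (§5).** This replaces Teichmüller contraction and gives the correct uniqueness statement.

The preliminaries adapt standard arguments. The construction of rays follows Schleicher and Zimmer [SZ], and Lemma 3 uses the head-start idea of [RRRS]. Inequality (3) is the expansion estimate of Eremenko and Lyubich [EL]. Lemma 5 is a form of the Lyashko–Looijenga covering theorem [LZ]. Cutting rays into fundamental pieces is familiar from landing theorems, for example [BL].

No result of [B1]–[B5] is used. Besides classical one-variable theory and elementary topology, we need two standard facts [C, L]. Norms on $\mathbb C^m$ are maximum norms.

**(A)** If holomorphic functions separate the points of a complex manifold, then its compact analytic subsets are finite.

**(B)** (Rouché.) An isolated zero of a holomorphic map from an open subset of $\mathbb C^m$ to $\mathbb C^m$ has a positive integer multiplicity, independent of coordinates. Suppose that two such maps $\Phi,\Psi$ are holomorphic near a closed polydisc and that $\|\Phi-\Psi\|<\|\Psi\|$ on its boundary. Then they have the same finite number of zeros in it, counted with multiplicity.

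## 2. Rays

### 2.1. Inverse branches

For $r\ge100$ let
$$\mathcal N(r)=\{g\in\mathcal N_d:\ |v|<e^{r/2}\text{ for all }v\in S(g)\}.$$
This set is open. It is connected, since $\lambda^dp(w/\lambda)$ joins $p$ to $w^d$ as $\lambda$ decreases from $1$ to $0$.

Let $g\in\mathcal N(r)$ and $\rho=e^{r/(2d)}$. Since $p$ is unbranched over $\{|\zeta|>\rho^d\}$, there is a conformal map
$$h:\{|\xi|>\rho\}\to\{|p|>\rho^d\},\qquad p(h(\xi))=\xi^d,\qquad h(\xi)=\xi+O(1).$$
The omitted set contains $0$, and it has diameter at most $4\rho$ by Koebe's theorem. In particular the roots of $p$ have modulus at most $4\rho$, so $\mathcal N(r)$ is bounded. The maximum principle gives $|h(\xi)-\xi|\le5\rho$. Hence
$$\bigl||g(z)|^{1/d}-e^{\operatorname{Re}z}\bigr|\le5e^{r/2}\qquad(z\in\mathbb C).\tag{1}$$

For $|\zeta|>e^{r/2}$, the solutions of $g(z)=\zeta$ are the distinct points
$$L_b(\zeta)=y+\log\frac{h(e^y)}{e^y},\qquad y=\tfrac1d\operatorname{Log}\zeta+\omega b,\qquad b\in\mathbb Z .$$
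Here $\log(h(\xi)/\xi)$ is the branch vanishing at $\infty$. The maps $L_b$ do not depend on $r$, and they are holomorphic in $(g,\zeta)$ for $\zeta$ off the negative axis. They satisfy
$$\bigl|L_b(\zeta)-\tfrac1d\operatorname{Log}\zeta-\omega b\bigr|\le10e^{r/2}|\zeta|^{-1/d}\tag{2}$$
whenever the right side is at most $1$.

Let $\Lambda$ be any branch of $g^{-n}$, $n\ge1$, on a half-plane $\{\operatorname{Re}\zeta>a\}$. Its image contains no two points differing by $2\pi i$, and so no disc of radius greater than $\pi$. Koebe's theorem gives
$$|\Lambda'(\zeta)|\le\frac{4\pi}{\operatorname{Re}\zeta-a}.\tag{3}$$
In particular $|L_b'|\le\frac12$ on $\{\operatorname{Re}\zeta>2e^{r/2}\}$.

### 2.2. Construction of rays

Let $t>t_s$. Call $(s,t)$ *$r$-high* if $t\ge r$ and $100|s_n|\le F^n(t)$ for all $n\ge0$. This property persists when $t$ increases and when $(s,t)$ is replaced by $(\sigma s,F(t))$. For any $t>t_s$, the pair $(\sigma^ns,F^n(t))$ is $r$-high for all large $n$.

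Let $g\in\mathcal N(r)$ and let $(s,t)$ be $r$-high. Put $t_n=F^n(t)$ and $x_n=t_n+\omega s_n$. If $|\zeta-x_{n+1}|\le\frac12$, then
$$\zeta=e^{dt_n}(1+\eta),\qquad|\eta|\le(2+2\pi|s_{n+1}|)/t_{n+1}<0.07 .$$
So (2) gives
$$|L_{s_n}(\zeta)-x_n|\le2|\eta|+20e^{-t_n/2}<\tfrac12.\tag{4}$$
Thus $L_{s_n}$ contracts the closed disc of radius $\frac12$ about $x_{n+1}$ into the one about $x_n$. The limit
$$R_s(t)=R^g_s(t)=\lim_{n\to\infty}L_{s_0}\circ\dots\circ L_{s_{n-1}}(x_n)$$
therefore exists uniformly. It is continuous in $(g,t)$ and holomorphic in $g$, and
$$|R_s(t)-t-\omega s_0|\le\tfrac12,\qquad R_s(t)=L_{s_0}\bigl(R_{\sigma s}(F(t))\bigr).\tag{5}$$

We extend these curves by lifting. Suppose that $R_{\sigma s}$ is defined on $[F(t),\infty)$ and avoids $S(g)$ there. Then we define $R_s$ on $[t,\infty)$ as the lift of $R_{\sigma s}\circ F$ under $g$ that agrees with the curve above at large parameters. In all cases $g\circ R_s=R_{\sigma s}\circ F$.

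**Lemma 1.** *The set of $(g,t)$ for which $R^g_s$ is defined on $[t,\infty)$ is open. On this set $R_s^g(t)$ is continuous, is holomorphic in $g$, and follows $(s,t)$. The curve $R_s|_{[t,\infty)}$ is a ray tail with address $s$.*

*Proof.* Near a given $(g,t)$, the curve is obtained from a high one by a fixed number of lifts. By (5), each lift needs attention only on a compact piece. Avoiding $S(g)$ on a compact piece is an open condition. By the implicit function theorem, the lift is continuous in $(g,t)$ and holomorphic in $g$.

The bound in (4) tends to $0$ as $n\to\infty$, and also as $t\to\infty$ for fixed $n$. The first fact shows that $R_s(t)$ follows $(s,t)$, which implies that all the curves $g^n\circ R_s$ are injective. The second gives the address. Uniform escape follows from (5). ∎

**Lemma 2.** *Let $g\in\mathcal N_d$ and $T\in\mathcal T$. Suppose that $S(g)=\{v_1,\dots,v_m\}$ and that each $v_k$ follows $(s^k,T_k)$. Then the $v_k$ are distinct, and each $R_{s^k}$ is defined on $[T_k,\infty)$.*

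*Proof.* The $v_k$ are distinct because the addresses do not overlap. If the lifting fails, then $v_l=R_{\sigma^js^k}(t)$ for some $l$, some $j\ge1$ and some $t\ge F^j(T_k)$. So $v_l$ follows both $(s^l,T_l)$ and $(\sigma^js^k,t)$. Then $T_l=t>T_k$, so $l\ne k$. But $s^l$ overlaps $s^k$, a contradiction. ∎

### 2.3. There are no other rays

This subsection serves only to match the curves $R_s$ with the topological definition in §1.1.

**Lemma 3.** *Every ray tail $\gamma$ of $g\in\mathcal N_d$ has an exponentially bounded address $s$. For $u>0$, the point $\gamma(u)$ has a potential $t>t_s$, and*
$$g^n\bigl(\gamma[u,\infty)\bigr)=R_{\sigma^ns}[F^n(t),\infty)\quad\text{for all large }n.$$

*Proof.* Fix $r$ with $g\in\mathcal N(r)$, and write $z_n=g^n(z)$. By (1), $\operatorname{Re}g^n(\gamma(u))\to+\infty$ as $u\to\infty$, and also uniformly in $u$ as $n\to\infty$. By connectedness there are integers $s_n$ such that $z_n=L_{s_n}(z_{n+1})$ for $z$ far out on $\gamma$. For $n\ge n_0$, say, this holds for all $z\in\gamma$. Two applications of (2) show that $s$ is the address of $\gamma$.

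Increase $n_0$ so that, for $n\ge n_0$ and $z\in\gamma$,
$$\operatorname{Re}z_n\ge e^{dr},\qquad|\operatorname{Im}z_n-2\pi s_n/d|\le2,\qquad\tfrac12e^{d\operatorname{Re}z_n}\le|z_{n+1}|\le2e^{d\operatorname{Re}z_n}.$$
Then $|z_{n+1}|+1\le F(\operatorname{Re}z_n+1)$. Hence $F^{-n}(\operatorname{Re}z_n+1)$ decreases to a limit $t(z)\ge0$, and $|z_n|=O(F^n(t'))$ for each $t'>t(z)$. So $s$ is exponentially bounded and $t_s\le t(z)$.

For $z,w\in\gamma$ write $w\succ z$ if $\operatorname{Re}w_n>\operatorname{Re}z_n+4$ for some $n\ge n_0$. In that case $|w_{n+1}|\ge13|z_{n+1}|$ and $|\operatorname{Im}w_{n+1}|\le|z_{n+1}|+4$. Therefore
$$\operatorname{Re}w_{n+1}\ge\tfrac12|w_{n+1}|>\operatorname{Re}z_{n+1}+4,\qquad\operatorname{Re}w_{n+1}-2\ge F(\operatorname{Re}w_n-2).$$
These inequalities persist at all later times. Consequently, for large $n$,
$$\operatorname{Re}w_n-2\le F^n(t(w))\le\operatorname{Re}w_n+1,\tag{6}$$
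and it follows that $t(w)>t(z)$.

Any two distinct points of $\gamma$ are comparable. Indeed, from time $n_0$ on, their distance at least doubles at each step, while their imaginary parts differ by at most $4$. So the open conditions $\gamma(u')\succ\gamma(u)$ and $\gamma(u)\succ\gamma(u')$ partition the connected set $\{0\le u<u'\}$. The first holds when $u=0$ and $u'$ is large, so it always holds. In particular $t:=t(\gamma(u))>t(\gamma(0))\ge t_s$ for $u>0$.

Choose $n_1\ge n_0$ such that $(\sigma^{n_1}s,F^{n_1}(t))$ is $r$-high, and let $w\in\gamma[u,\infty)$. By (5) and (6), the sequences $w_n$ and $R_{\sigma^ns}(F^n(t(w)))$, $n\ge n_1$, stay a bounded distance apart. Both satisfy $y_n=L_{s_n}(y_{n+1})$, so by contraction they coincide. Thus $g^n(\gamma[u,\infty))$ is an unbounded connected subset of the arc $R_{\sigma^ns}[F^n(t),\infty)$ containing its endpoint. It is therefore the whole arc. ∎

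**Corollary 4.** *A pair $(g,v)\in\mathcal M$ is a solution for $T$ if and only if, for every $k$, the curve $R^g_{s^k}$ is defined on $[T_k,\infty)$ and $v_k=R^g_{s^k}(T_k)$.*

*Proof.* The condition is sufficient by Lemma 1, which also extends the curve slightly below $T_k$.

Conversely, for a solution the curves are defined by Lemma 2. By Lemma 3, the given tail $\gamma$ from $v_k$ to $\infty$ can be parametrized by $[T_k,\infty)$ so that $g^j\circ\gamma=R_{\sigma^js^k}\circ F^j$ for some large $j$. This identity passes from $j$ to $j-1$. Indeed, both new curves lift the same curve, which avoids $S(g)$, and near infinity both are obtained from it by $L_{s^k_{j-1}}$. For $j=0$ we get the claim. ∎

## 3. The parameter space

### 3.1. Singular values as coordinates

**Lemma 5.** *The map $\pi:\mathcal M\to\mathcal C_m$ is a finite covering, and locally $g$ is a holomorphic function of $v$.*

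*Proof.* First consider the larger set
$$\widehat{\mathcal M}=\{(g,v)\in\mathcal N_d\times\mathcal C_m:\ S(g)=\{v_1,\dots,v_m\}\}.$$
Its projection to $\mathcal C_m$ is proper, because $\mathcal N(r)$ is bounded and $S(g)$ is continuous in $g$. We show that it is a local homeomorphism.

Fix $(g,v)\in\widehat{\mathcal M}$ and write $wp'(w)=d\prod_{j=0}^\nu(w-c_j)^{n_j}$, with the $c_j$ distinct and $c_0=0$. Then $S(g)=\{p(c_j)\}_j$.

For nearby $(\tilde g,\tilde v)\in\widehat{\mathcal M}$, these zeros do not split. If $c_j$ split into $b$ distinct zeros, they would all have the same image $\tilde v_k$. Then $\tilde p-\tilde v_k$ would have at least $b-1$ more zeros near $c_j$ than $p-v_k$, so $b=1$. Thus $\tilde p$ lies in the family with the same exponents $n_j$, which has coordinates $(p(0),c_1,\dots,c_\nu)$.

On this family the map $p\mapsto(p(c_0),\dots,p(c_\nu))$ is locally biholomorphic. Indeed, a tangent vector in its kernel gives a polynomial $\dot p$ of degree less than $d$ that vanishes to order at least $n_j$ at each $c_j$. Since $\sum n_j=d$, we get $\dot p=0$, and hence all $\dot c_j=0$. So each $\tilde v$ near $v$ determines exactly one nearby $\tilde g$, holomorphically. Therefore $\widehat{\mathcal M}\to\mathcal C_m$ is a finite covering.

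It remains to see that $\mathcal M$ is a union of components of $\widehat{\mathcal M}$. Let $(p_u\circ\exp,v(u))$ be a smooth path in $\widehat{\mathcal M}$. Choose a compactly supported smooth isotopy $\varphi_u$ with $\varphi_0=\mathrm{id}$ and $\varphi_u(v_k(0))=v_k(u)$. It lifts to homeomorphisms $\chi_u$ with $\chi_0=\mathrm{id}$ and $p_u\circ\chi_u=\varphi_u\circ p_0$. These are quasiconformal, and they fix $0$ by continuity. So they lift under $\exp$ to quasiconformal maps $\psi_u$ with $g_u\circ\psi_u=\varphi_u\circ g_0$. Hence a path starting in $\mathcal M$ stays in $\mathcal M$. ∎

In particular $\mathcal M$ is a complex manifold of dimension $m$. The coefficients of $p$ and the $v_k$ are holomorphic functions that separate its points.

### 3.2. Portraits

A *spider* for $v\in\mathcal C_m$ is a tuple $\gamma$ of $m$ disjoint arcs $\gamma_k:[0,\infty)\to\mathbb C$ with $\gamma_k(0)=v_k$ and $\operatorname{Re}\gamma_k(u)\to+\infty$. In a *continuous family* of spiders, this convergence is required to be locally uniform in the parameter.

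Let $(g,v)\in\mathcal M$ and let $\gamma$ be a spider for $v$. Take a base point $iy$ with $y$ large. The plane with the arcs $\gamma_l$, $l\ne k$, removed is simply connected. So, in this domain punctured at $v_k$, there is up to homotopy a unique loop $\ell_k$ at $iy$ with winding number one about $v_k$. The loops $\ell_1,\dots,\ell_m$ are a standard generating system of the fundamental group of $\mathbb C\setminus S(g)$.

Lifting $\ell_k$ under $g$ permutes the points $L_b(iy)$, $b\in\mathbb Z$, and so defines a permutation $\mu_k$ of $\mathbb Z$. It does not depend on the large number $y$. The *portrait of $g$ along $\gamma$* is $\mu=(\mu_1,\dots,\mu_m)$.

**Lemma 6.** *(a) The portrait is locally constant when $(g,v)$ and $\gamma$ vary continuously.*

*(b) If $(g,v)$ and $(\tilde g,v)$ have the same portrait along the same spider, then $g=\tilde g$.*

*Proof.* (a) The same loops $\ell_k$ serve for all nearby parameters. Since $L_{b+d}=L_b+2\pi i$, the portrait is determined by finitely many lifts, and these vary continuously.

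(b) The two coverings of $\mathbb C\setminus\{v_1,\dots,v_m\}$ have the same monodromy. So there is an isomorphism $B$ between them with $\tilde g\circ B=g$ and $B(L_0(iy))=\tilde L_0(iy)$ for all large $y$. The map $B$ is injective and holomorphic off a discrete subset of $\mathbb C$, so it is a Möbius transformation. By (2), $B(z)-z\to0$ along a curve tending to $\infty$. Hence $B=\mathrm{id}$. ∎

For a solution, the arcs $R_{s^k}[T_k,\infty)$ are disjoint because the addresses do not overlap. They form a spider. The *portrait of the solution* is the portrait of $g$ along this spider.

## 4. The a priori bound

Fix $T^0\in\mathcal T$, and consider $T$ with $T_k\ge T^0_k$ for all $k$. Choose $r_0\ge100$ such that, for all $k$, all $j\ge0$ and all $r\ge r_0$,
$$100|s^k_j|\le\max\{r_0,F^j(T^0_k)\},\qquad F^{\lfloor r\rfloor}(T_k^0)\ge8r.\tag{7}$$

Let $(g,v)$ be a solution for $T$. Write
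$$a_{kj}=g^j(v_k),\qquad t_{kj}=F^j(T_k),\qquad R_{kj}=R_{\sigma^js^k}\big|_{[t_{kj},\infty)},$$
so that $a_{kj}=R_{kj}(t_{kj})$. Define
$$M=\sup_{k,j}|a_{kj}-t_{kj}-\omega s^k_j|<\infty,\qquad r=r_0+2\log(1+M+\|T\|).\tag{8}$$
By (7), $|a_{kj}|\le M+2t_{kj}+r_0$. Hence
$$g\in\mathcal N(r),\qquad|a_{kj}|\le2t_{kj}+e^{r/2}.$$
Also by (7), the estimate (5) applies to every point $R_{kj}(t)$ with $t\ge r$.

Call $r$ *safe* for $T$ if there are no indices $k,l$ and integers $j\ge1$, $q\ge0$ such that
$$t_{lq}\ge\max\{r,\tfrac14t_{k,j+q}\}\quad\text{and}\quad s^l,\ \sigma^js^k\text{ have the same first }q\text{ entries}.\tag{9}$$
This condition involves only $r$, $T$ and the addresses.

**Proposition 7.** *If the number $r$ in (8) is safe, then $M\le320\,d\,r^2$.*

Since $r$ is only logarithmic in $M$, this will bound $M$.

*Proof.* **Step 1: a postsingular point far to the right has large potential.** By (1),
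$$e^{\operatorname{Re}a_{kj}}\le|a_{k,j+1}|^{1/d}+5e^{r/2}\le2e^{t_{kj}}+6e^{r/2}.$$
Therefore
$$\operatorname{Re}a_{kj}\le\max\{t_{kj},r\}+1.\tag{10}$$

**Step 2: half-planes pull back univalently along the rays.** Let $1\le n\le r$ and $u\ge\max\{8r,t_{k,j+n}\}$. We claim that there is a branch of $g^{-n}$ on $\{\operatorname{Re}\zeta>u/2\}$ that sends $R_{k,j+n}(t)$ to $R_{kj}(F^{-n}(t))$ for all $t\ge u$.

For $0\le q\le n$ put
$$H_q=\{\operatorname{Re}\zeta>u/4+2q\}.$$
All these half-planes contain $\{\operatorname{Re}\zeta>u/2\}$. We construct branches $\Lambda_q$ of $g^{-q}$ on $H_q$ that carry $R_{k,j+n}[u,\infty)$ into $R_{k,j+n-q}$, starting with $\Lambda_0=\mathrm{id}$.

Suppose that $\Lambda_q$ is given and $q<n$. We obtain $\Lambda_{q+1}$ by composing with a branch of $g^{-1}$, provided that the simply connected domain $\Lambda_q(H_{q+1})$ contains no singular value.

Suppose that it contains $v_l$. Then $a_{lq}\in H_{q+1}$ and $\Lambda_q(a_{lq})=v_l$. By (10), $t_{lq}>u/4+2q+1$. By (5), the whole arc $R_{lq}$ therefore lies in $H_q$. Since $g^q$ is locally injective on $\Lambda_q(H_q)$, uniqueness of lifts shows that $\Lambda_q$ carries $R_{lq}$ to $R_{l0}$.

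Far to the right, $\Lambda_q$ equals $L_{b_0}\circ\dots\circ L_{b_{q-1}}$ for a unique word $b_0\dots b_{q-1}$. By (5), both $s^l$ and $\sigma^{j+n-q}s^k$ begin with this word. Moreover
$$t_{lq}>u/4\ge\max\{r,\tfrac14t_{k,j+n}\}.$$
This is (9) with $j+n-q\ge1$ in place of $j$, contrary to safety. The claim follows.

**Step 3: add up the pieces.** Keep the hypotheses of Step 2, and let $u\le u'\le2u$. By (5), the segment from $R_{k,j+n}(u)$ to $R_{k,j+n}(u')$ has length at most $u+1$ and lies in $\{\operatorname{Re}\zeta\ge u-\frac12\}$. So (3) gives
$$\bigl|R_{kj}(F^{-n}(u))-R_{kj}(F^{-n}(u'))\bigr|\le\frac{8\pi(u+1)}{u-1}<26.\tag{11}$$

If $t_{kj}\ge8r$, then $|a_{kj}-t_{kj}-\omega s_j^k|\le\frac12$ by (5). Otherwise, by (7), the interval $[t_{kj},8r]$ is covered by the intervals
$$I_n=[t_{kj},8r]\cap[F^{-n}(8r),F^{-n+1}(8r)],\qquad1\le n\le r.$$
Each $F^n(I_n)$ lies in $[8r,F(8r)]\cap[t_{k,j+n},\infty)$. It can be cut into at most $\log_2F(8r)\le12dr$ intervals $[u,u']$ with $u'\le2u$. Summing (11) over all these intervals gives
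$$|a_{kj}-R_{kj}(8r)|\le312\,dr^2 .$$
Applying (5) at $t=8r$, we conclude that
$$|a_{kj}-t_{kj}-\omega s^k_j|\le312\,dr^2+8r+\tfrac12\le320\,dr^2.\qquad∎$$

**Corollary 8.** *(a) For compact $K\subset\mathcal T$, the maps $g$ of all solutions with $T\in K$ lie in a single set $\mathcal N(r_1)$.*

*(b) Let $T^*=(\tau,2\tau,\dots,m\tau)$ with $\tau$ large. Then every solution for $T^*$ satisfies $|v_k-k\tau-\omega s_0^k|\le\frac12$ for all $k$.*

*Proof.* (a) Let $T^0$ be the coordinatewise minimum of $K$. It suffices to bound the number $r$ in (8). If $r$ is safe, then
$$M\le320\,d\,\bigl(r_0+2\log(1+M+\|T\|)\bigr)^2.\tag{12}$$
This bounds $M$, and hence $r$.

If $r$ is not safe, take $k,l,j,q$ as in (9). Then $t_{k,j+q}\le4t_{lq}<F(t_{lq})$, so $F^{j-1}(T_k)<T_l$. This forces $k\ne l$ and bounds $j$ in terms of $K$. So only finitely many pairs $(s^l,\sigma^js^k)$ can occur. Each consists of two different sequences, so $q$ is bounded as well. Hence $r\le F^q(T_l)$ is bounded.

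(b) Fix any $T^0\in\mathcal T$, and take $\tau\ge\|T^0\|$ with $F(\tau)>4m\tau$. Then $t_{kj}>4t_{l0}$ for all $k,l$ and $j\ge1$. Convexity gives $F(4x)\ge4F(x)$, so $t_{k,j+q}>4t_{lq}$ for all $q$. Thus $r$ is safe. For large $\tau$, (12) gives $M\le\tau$, and then (8) gives $r\le\tau$. So (5) applies to $v_k=R_{k0}(k\tau)$. ∎

## 5. Proof of the Theorem

Let $U\subset\mathcal M\times\mathcal T$ be the open set on which every $R^g_{s^k}$ is defined on $[T_k,\infty)$. Define
$$\Phi:U\to\mathbb C^m,\qquad\Phi(g,v,T)=\bigl(v_k-R^g_{s^k}(T_k)\bigr)_{k=1}^m .$$
This map is continuous, and it is holomorphic in $(g,v)$. Let $Z=\Phi^{-1}(0)$. By Corollary 4, the fibre $Z_T$ is the set of solutions for $T$.

**Step 1: the projection $Z\to\mathcal T$ is proper.** Let $(g_\nu,v^\nu,T^\nu)\in Z$ with $T^\nu\to T\in\mathcal T$. By Corollary 8(a) we may assume that $g_\nu\to g$ and $v^\nu\to v$, with $g$ and all $g_\nu$ in one set $\mathcal N(r)$. Then $S(g)=\{v_1,\dots,v_m\}$.

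For a large fixed $n$, all the pairs $(\sigma^ns^k,F^n(T_k^\nu))$ are $r$-high. We may therefore pass to the limit in
$$g_\nu^n(v^\nu_k)=R^{g_\nu}_{\sigma^ns^k}\bigl(F^n(T^\nu_k)\bigr).$$
This shows that $v_k$ follows $(s^k,T_k)$ under $g$. By Lemma 2, the $v_k$ are distinct and the rays are defined. By Lemma 5, $(g,v)\in\mathcal M$. So the limit lies in $U$, and by continuity it lies in $Z$.

**Step 2: the count for each portrait is constant.** Each $Z_T$ is a compact analytic subset of an open subset of $\mathcal M$, so it is finite by (A). Let $N_\mu(T)$ be the number of points of $Z_T$ with portrait $\mu$, counted with their multiplicities as zeros of $\Phi(\cdot,T)$.

Surround the points of $Z_T$ by small disjoint closed coordinate polydiscs, and let $T'$ be close to $T$. By properness, $Z_{T'}$ lies in their union. By (B), the count in each polydisc is unchanged. By Lemma 6(a), so is the portrait. Thus $N_\mu$ is locally constant, and hence constant on the connected set $\mathcal T$.

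**Step 3: the count at $T^*$.** Let $\tau$ be large, and put
$$x_k=k\tau+\omega s^k_0,\qquad P=\{v:\|v-x\|\le1\}\subset\mathcal C_m .$$
By Corollary 8(b), all solutions for $T^*$ lie over $P$.

By Lemma 5, $\pi^{-1}(P)$ consists of $D$ holomorphic sheets $v\mapsto(g^\alpha_v,v)$, $1\le\alpha\le D$. For large $\tau$, all the maps $g_v^\alpha$ lie in $\mathcal N(\tau)$, and all the pairs $(s^k,k\tau)$ are $\tau$-high. So on each sheet (5) gives
$$\|\Phi(g^\alpha_v,v,T^*)-(v-x)\|\le\tfrac12 .$$
By (B), each sheet contains exactly one solution, and its multiplicity is one.

These $D$ solutions have different portraits. To see this, let $f\in\mathcal N(\tau)$ be arbitrary. The arcs $R^f_{s^k}[k\tau,\infty)$ form a spider $\gamma^f$. It depends continuously on $f$, and its tuple of endpoints $v(f)$ lies in $P$. Let $\mu^\alpha$ be the portrait of $g^\alpha_{v(f)}$ along $\gamma^f$.

Since $\mathcal N(\tau)$ is connected, Lemma 6(a) shows that $\mu^\alpha$ does not depend on $f$. By Lemma 6(b), the portraits $\mu^1,\dots,\mu^D$ are distinct. Finally, take $f$ to be the solution on sheet $\alpha$. Then $g^\alpha_{v(f)}=f$, so this solution has portrait $\mu^\alpha$.

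**Parts 1 and 2.** By Steps 2 and 3, $N_\mu\equiv1$ for $\mu\in\{\mu^1,\dots,\mu^D\}$, and $N_\mu\equiv0$ for every other $\mu$. Multiplicities are positive. So for every $T$ there is exactly one solution with each portrait $\mu^\alpha$, and there are no others.

The part of $Z$ with portrait $\mu^\alpha$ is closed in $Z$. It therefore maps to $\mathcal T$ by a proper continuous bijection, which is a homeomorphism. This gives continuity in $T$.

Along each of these continuous families of solutions $(g,v)$, consider the set of portraits of the members of $\pi^{-1}(v)$ along the rays of $g$. It is locally constant by Lemmas 5 and 6(a). At $T^*$ it equals $\{\mu^1,\dots,\mu^D\}$, so it does everywhere.

**Part 3.** Members of $\mathcal N_d$ are bounded on left half-planes and asymptotic to $e^{dz}$ on the right. So an affine conjugacy between two of them is a translation by some $\omega b$, $b\in\mathbb Z$. It adds $b$ to every entry of every address.

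For two solutions, this operation must permute the finitely many addresses $s^k$, up to finitely many entries of each. That forces $b=0$. The maps are then equal, and so are the labelled singular values, by Corollary 4.

If $m=1$, then $p(w)=w^d+v_1$, so $D=1$. If $m\ge2$, then $p$ is not of this form, so $p(e^\omega w)\not\equiv p(w)$. Then $g(z)$ and $g(z+\omega)$ give two different points of $\pi^{-1}(v)$, and $D\ge2$.

**Part 4.** By Lemma 3, each $v_k$ has an exponentially bounded address $s^k$ and a potential $T_k>t_{s^k}$. Suppose that $\sigma^js^k=\sigma^qs^l$ with $(k,j)\ne(l,q)$. By Lemma 3 again, for large $n$ the points $g^{j+n}(v_k)$ and $g^{q+n}(v_l)$ lie on the same ray $R_{\sigma^{j+n}s^k}$. This is excluded by hypothesis. So the addresses are pairwise non-overlapping, and none is periodic or preperiodic. ∎
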